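\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\dbF{\mathbb{F}}\def\dbG{\mathbb{G}}\def\dbN{\mathbb{N}}
\def\dbQ{\mathbb{Q}}\def\dbR{\mathbb{R}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}\def\cI{\mathcal{I}}\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}\def\cR{\mathcal{R}}
\def\O{\Omega}\def\o{\omega}\def\e{\varepsilon}
\def\la{\langle}\def\ra{\rangle}\def\1{\mathbf{1}}
\def\PW{\overline{\cP}_W}\def\PS{\overline{\cP}_S}
\def\PM{\overline{\cP}_{\rm MRP}}
\def\Pext{\cP_{\rm ext}}\def\Ploc{\cP_{\rm loc}}
\def\add{{\rm add}(\cN)}\def\non{{\rm non}(\cN)}\def\cov{{\rm cov}(\cN)}
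\def\cont{\mathfrak{c}}

\title{Quasi-sure Aggregation without Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a family of processes, indexed by non-dominated martingale measures, can be replaced by a single process. Soner, Touzi and Zhang showed that a necessary consistency condition is also sufficient if the volatilities form a separable class. We prove a theorem which contains theirs and applies to any $\aleph_1$ measures having the martingale representation property and the zero-one law. Under the continuum hypothesis or Martin's axiom it applies to all such measures at once, and hence to the whole strong formulation. We then show that this last statement is independent of ZFC. For the strong formulation it is equivalent to the assertion that every local operator is a superposition operator. Stochastic integrals behave better: we construct in ZFC one universally measurable It\^o integral for an arbitrary progressively measurable integrand and all continuous local martingale measures. The previous construction, due to Nutz, requires an additional axiom.

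\medskip
\noindent{\bf Key words:} aggregation, volatility uncertainty, extremal martingale measures, pathwise stochastic integral, independence from ZFC.

\noindent{\bf AMS 2020 subject classifications:} 60H05, 60G44, 03E35, 03E15.
\end{abstract}

\section{Introduction}

Uncertainty about volatility is modelled by a class $\cP$ of martingale measures on path space, which usually has no dominating measure. A classical construction, carried out under $P\in\cP$, returns a process $X^P$ that is determined only up to $P$-null sets. The aggregation problem asks for one process which is a version of every $X^P$. It arises in the quasi-sure analysis of Denis and Martini \cite{DM}, in Peng's $G$-calculus \cite{Peng}, and in the theory of second order backward SDEs \cite{STZ2}.

An aggregator can exist only if $X^P$ and $X^Q$ agree wherever $P$ and $Q$ overlap. The main theorem of Soner, Touzi and Zhang \cite[Theorem 5.1]{STZ} states that this consistency condition is sufficient for {\it separable} classes of volatilities. Such a class starts from generators, any two of which part at a deterministic time, and allows finitely many switches between them at stopping times with countably many values. The classes of main interest in stochastic control are much larger. They are the class $\PS$ of the strong formulation and the class $\cP_W$ of weakly unique solutions. The natural question is whether consistency suffices for these.

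Subsequent work has followed two lines. The first isolates abstract conditions on $\cP$. Cohen \cite{Cohen} proves aggregation under a Hahn property, which provides disjoint supports. Liebrich, Maggis and Svindland \cite{LMS} characterize it by the existence of supports together with Dedekind completeness, and Klein and K\"ostenberger \cite{KK} obtain the completeness by enlarging the $\sigma$-algebra. To our knowledge these conditions have not been decided for $\PS$ or $\cP_W$; the obstacle is the intersection of the supports of path dependent volatilities, see \cite[Section 3.2]{LMS}. The second line keeps a large class and treats particular families. Value processes are aggregated by measurable selection, most recently in \cite{PRS}. Stochastic integrals are aggregated by Bichteler \cite{Bichteler} and Karandikar \cite{Karandikar} for c\`adl\`ag integrands, and by Nutz \cite{Nutz} for all predictable integrands. Nutz uses medial limits, which exist under the continuum hypothesis (CH) but cannot be obtained in ZFC \cite{Larson}.

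We work with the class $\Pext$ of measures that have the martingale representation property and satisfy the Blumenthal zero-one law. It contains $\PS$ and $\cP_W$. We show that each of its elements has a Borel support on which it dominates {\it every} local martingale measure. This leads to our main result, Theorem \ref{thm-main}, which contains \cite[Theorem 5.1]{STZ}. It gives aggregation under consistency alone for every subclass of $\Pext$ of cardinality at most $\add$, the additivity of Lebesgue measure. If $\add$ equals the cardinality $\cont$ of the continuum, as it does under CH or Martin's axiom, it gives aggregation on all of $\Pext$. Nothing is assumed on the dependence of $X^P$ on $P$.

Neither restriction can simply be dropped. Without the zero-one law aggregation fails, by Example \ref{eg-mrp}. In the random real model it fails for volatilities that switch only once, at time $1$, by Theorem \ref{thm-indep}. Thus the question raised above is independent of ZFC. For $\PS$ we also identify its exact strength, in Theorem \ref{thm-equiv}.

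This makes it important to know whether stochastic calculus itself depends on the axioms. Theorem \ref{thm-int} constructs in ZFC the integral of an arbitrary progressively measurable integrand, simultaneously under all continuous local martingale measures. It removes the additional axiom from the continuous case of Nutz's theorem. The medial limit is replaced by a device which predicts, from the past of the path, how fast the integrand can be approximated in the near future.

Some questions remain open. For $\Pext$, our sufficient condition $\add=\cont$ and our necessary condition $\cov\le\non$ do not coincide. We do not treat integrators with jumps, and we do not know whether the integral can be made Borel measurable.

The rest of the paper proceeds as follows. Section \ref{sec-setting} fixes the setting and Section \ref{sec-aggr} states the problem. Supports are constructed in Section \ref{sec-supp}, and the main theorem is proved in Section \ref{sec-main}. Section \ref{sec-int} is devoted to stochastic integration and Section \ref{sec-strong} to the strong formulation and the independence result. A combinatorial lemma is proved in the Appendix. We work in ZFC, and any further axiom appears as a hypothesis.

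\medskip
\noindent{\bf Notations.} The following symbols are used throughout.
\begin{itemize}
\item $\O$ is the space of continuous paths $\o:\dbR_+\to\dbR^d$ with $\o_0=0$. The canonical process is $B$, its raw filtration is $\dbF=\{\cF_t\}$, and $\dbF^+=\{\cF_{t+}\}$.
\item $P_0$ is the Wiener measure, $\lambda$ is the Lebesgue measure, and $\dbN=\{0,1,\dots\}$.
\item $\cN^P(\cG)$ consists of the subsets of $P$-null sets of a $\sigma$-algebra $\cG$, and $\cG^u$ is the universal completion of $\cG$.
\item $\overline\dbF^P$ is the usual augmentation of $\dbF$ under $P$.
\item $P\wedge_tQ$ is the largest measure on $\cF_t$ that is bounded above by both $P$ and $Q$.
\end{itemize}

\section{Martingale measures and null sets}\label{sec-setting}

\subsection{Classes of local martingale measures}

Let $\Ploc$ be the convex set of probability measures on $\cF_\infty$ under which $B$ is a local martingale. As in \cite[Section 2.1]{STZ}, we fix $\dbF$-progressively measurable processes $\la B\ra$ and $\hat a$ which are, under every $P\in\Ploc$, the quadratic variation of $B$ and its time derivative. We use four classes from \cite{STZ}.
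\begin{itemize}
\item $\PW$ consists of those $P\in\Ploc$ under which $\la B\ra$ is absolutely continuous and $\hat a$ is almost everywhere positive definite.
\item $\PM$ consists of those $P\in\PW$ under which every $\overline\dbF^P$-local martingale has the form $M=M_0+\int H\,dB$. Here $M_0$ may be random.
\item $\PS\subset\PW$ consists of the $P_0$-laws of the processes $\int\alpha^{1/2}dB$, where $\alpha$ is progressively measurable, locally integrable and positive definite.
\item $\cP_W=\{P^a:a\in\cA_W\}$. Here $\cA_W$ is the set of coefficients $a$ for which the equation $dX=a^{1/2}(X)\,dB$ has a weak solution and has weak uniqueness between any two $\dbF$-stopping times \cite[Definition 4.1]{STZ}. In particular, $P^a$ is the only $P\in\Ploc$ with $\la B\ra=\int a\,dt$, $P$-a.s.
\end{itemize}

\subsection{The universal filtration}

Fix $\cP\subset\PW$ and let $\cN_\cP:=\bigcap_{P\in\cP}\cN^P(\cF_\infty)$ be the polar sets. We use the right continuous filtration $\hat\dbF^\cP$ of \cite[Section 2.2]{STZ},
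\[
\hat\cF^\cP_t:=\bigcap_{P\in\cP}\big(\cF_{t+}\vee\cN^P(\cF_{t+})\vee\cN_\cP\big).
\]
By \cite[Lemma 2.4]{STZ}, for any probability measure $P$, an $\overline\dbF^P$-progressively measurable process has an $\dbF^+$-progressively measurable version, equal to it $dt\otimes P$-a.e. If the process is c\`adl\`ag, the version can be taken indistinguishable from it.

\begin{lem}\label{lem-filt}
{\rm (i)} Let $P,Q\in\cP$. An $\hat\dbF^\cP$-progressively measurable process has an $\dbF^+$-progressively measurable version which is valid under both $P$ and $Q$.

\noindent{\rm (ii)} $(\hat\cF^\cP_t)^u=\hat\cF^\cP_t$ for every $t$.
\end{lem}

\begin{proof}
For $E\in\hat\cF^\cP_t$ and $P\in\cP$ there are $E_P,N_P\in\cF_{t+}$ such that $P(N_P)=0$ and $(E\triangle E_P)\setminus N_P$ is polar.

(i) The set $(E_P\setminus N_P)\cup(E_Q\cap N_P)\in\cF_{t+}$ differs from $E$ by a subset of $N_P\cap N_Q$ and a polar set. Hence $\hat\dbF^\cP\subset\overline\dbF^{(P+Q)/2}$, and we take a version under $(P+Q)/2$.

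(ii) Let $E'\in(\hat\cF^\cP_t)^u$ and $P\in\cP$. Then $E'$ differs from an element of $\hat\cF^\cP_t$ by a subset of some $E\in\hat\cF^\cP_t$ with $P(E)=0$. Such a subset is the union of a polar set and a subset of the $P$-null set $E_P\cup N_P\in\cF_{t+}$.
\end{proof}

\subsection{Cardinals attached to Lebesgue measure}

Consider the Lebesgue null subsets of $[0,1)$. The least number of them whose union is not null is denoted by $\add$, and the least number that cover $[0,1)$ by $\cov$. The least cardinality of a set that is not null is $\non$. We need the following facts from \cite{BJ}. The cardinal $\add$ is regular and $\aleph_1\le\add\le\cont$. Under CH or Martin's axiom, $\add=\cont$. In the random real model, $\non=\aleph_1$ and $\cov=\cont=\aleph_2$.

By the isomorphism theorem for measures \cite[17.41]{Kechris}, a union of fewer than $\add$ null sets is null for every Borel probability measure on a Polish space. This applies to $(\O,\cF_t)$, by restriction of paths to $[0,t]$.

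\section{Aggregation and consistency}\label{sec-aggr}

A {\it family} indexed by $\cP\subset\PW$ is a collection $\{X^P,P\in\cP\}$ of real valued processes, where $X^P$ is $\overline\dbF^P$-progressively measurable. We always take $X^P$ in an $\dbF^+$-progressively measurable version. Its restriction to $[0,t)\times\O$ is then $\cB([0,t))\otimes\cF_t$-measurable.

\begin{defn}
An {\it aggregator} of the family is an $\hat\dbF^\cP$-progressively measurable process $X$ such that $X=X^P$, $dt\otimes P$-a.e., for every $P\in\cP$.
\end{defn}

\begin{defn}
The family is {\it consistent} if, for all $t>0$ and $P,Q\in\cP$,
\begin{equation}\label{cons}
X^P=X^Q,\qquad ds\otimes(P\wedge_tQ)\mbox{-a.e. on }[0,t)\times\O .
\end{equation}
\end{defn}

This condition does not depend on the versions, and it makes no reference to diffusion coefficients. It is compared with the condition of \cite{STZ} in Example \ref{eg-sep}.

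\begin{lem}\label{lem-nec}
A family that has an aggregator is consistent.
\end{lem}

\begin{proof}
Let $\tilde X$ be a version of the aggregator given by Lemma \ref{lem-filt} (i). On $[0,t)\times\O$, the sets $\{\tilde X\ne X^P\}$ and $\{\tilde X\ne X^Q\}$ are $\cB([0,t))\otimes\cF_t$-measurable. They are null for $ds\otimes P$ and $ds\otimes Q$ respectively, so both are null for $ds\otimes(P\wedge_tQ)$.
\end{proof}

The converse fails on $\PM$. The following example is a martingale version of one in \cite{Cohen}, which combines the Dirac masses with the Lebesgue measure.

\begin{eg}\label{eg-mrp}
For $u\in[1,2]$ let $P_u$ be the $P_0$-law of $\sqrt u\,B$, and let $\bar P:=\int_1^2P_u\,du$. Under $\bar P$, the augmented filtration is generated by an initial random variable and an independent Brownian motion. So all these measures belong to $\PM$. Any two of them are singular on each $\cF_t$, $t>0$, and therefore the family $X^{P_u}:=0$, $X^{\bar P}:=1$ is consistent.

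Suppose that $X$ is an aggregator, and put $\xi:=\int_0^1\arctan X_s\,ds$. Then $\xi=\pi/4$ outside a set $N\in\cF_\infty$ with $\bar P(N)=0$. There is $u$ with $P_u(N)=0$. This contradicts $\xi=0$, $P_u$-a.s.
\end{eg}

\section{Supports of extremal measures}\label{sec-supp}

\subsection{Extremal measures}

The measure $\bar P$ above violates the zero-one law. We therefore set
\[
\Pext:=\{P\in\PM:\ P(E)\in\{0,1\}\mbox{ for all }E\in\cF_{0+}\}.
\]
By the theorem of Jacod and Yor, see \cite{JY} or \cite[Th\'eor\`eme 11.2]{Jacod}, a measure $P\in\PW$ belongs to $\Pext$ if and only if it is an extreme point of $\Ploc$.

\begin{prop}\label{prop-ext}
$\PS\cup\cP_W\subset\Pext$.
\end{prop}

\begin{proof}
For $\PS$ this is \cite[Lemma 8.2]{STZ}. Let $a\in\cA_W$ and suppose that $P^a=cQ+(1-c)Q'$ with $Q,Q'\in\Ploc$ and $0<c<1$. Since $Q\ll P^a$, we have $\la B\ra=\int a\,dt$, $Q$-a.s. Weak uniqueness gives $Q=P^a$, so $P^a$ is an extreme point.
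\end{proof}

In particular the inclusion $\cP_W\subset\PW$ is strict, which answers the question in \cite[Remark 4.3]{STZ}.

\subsection{Construction of the supports}

The candidate for a support of $P^a$ used in \cite{STZ} is the set where $\la B\ra=\int a\,dt$. We use instead the set where the hedging strategies of $P$ succeed. Bounding the probability of an event under all martingale measures through a pathwise superhedge is a familiar idea in game-theoretic probability, see Vovk \cite{Vovk}.

\begin{thm}[Supports]\label{thm-supp}
A measure $P\in\PW$ belongs to $\Pext$ if and only if, for every $t>0$, there is $S\in\cF_t$ with $P(S)=1$ and
\begin{equation}\label{supp}
Q(E\cap S)\le P(E)\qquad\mbox{for all }E\in\cF_t\mbox{ and all }Q\in\Ploc .
\end{equation}
\end{thm}

\begin{proof}
Let $P\in\Pext$ and $E\in\cF_t$. The martingale $M_s:=P(E\,|\,\overline\cF^P_s)$ is nonnegative and has the form $P(E)+\int_0^sH\,dB$. Since $\la B\ra$ is absolutely continuous, the integral can be approximated by elementary integrals, see \cite[Section 3.2]{KS}. After passing to a subsequence, we obtain processes
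\[
M^n_s=P(E)+\sum_{i<k_n}h^n_i\cdot\big(B_{t^n_{i+1}\wedge s}-B_{t^n_i\wedge s}\big),
\qquad 0=t^n_0<\dots<t^n_{k_n}=t,
\]
where $h^n_i$ is bounded and $\cF_{t^n_i+}$-measurable, such that $\sup_{s\le t}|M^n_s-M_s|\to0$, $P$-a.s. These processes are defined for every $\o$, and they are continuous $\dbF^+$-local martingales under every $Q\in\Ploc$. The set
\[
S_E:=\Big\{\lim_nM^n_t=\1_E\Big\}\cap\Big\{\liminf_n\min_{s\le t}M^n_s\ge0\Big\}
\]
belongs to $\cF_t$, and $P(S_E)=1$.

Let $Q\in\Ploc$, $\e>0$ and $\sigma_n:=\inf\{s:M^n_s\le-\e\}\wedge t$. The process $M^n_{\cdot\wedge\sigma_n}+\e$ is a nonnegative local martingale under $Q$. At each point of $S_E$ we have $\sigma_n=t$ for large $n$. By Fatou's lemma,
\[
Q(E\cap S_E)\le\liminf_n\mathbb E^Q\big[M^n_{\sigma_n}+\e\big]\le P(E)+\e .
\]
Hence $Q(E\cap S_E)\le P(E)$. Let $S$ be the intersection of the sets $S_E$ over a countable algebra generating $\cF_t$. Then (\ref{supp}) holds on this algebra, and on $\cF_t$ by the monotone class theorem.

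Conversely, suppose that such sets exist and that $P=cQ+(1-c)Q'$ with $Q,Q'\in\Ploc$ and $0<c<1$. Then $Q(S)=1$, so $Q\le P$ on each $\cF_t$. Thus $Q=P$.
\end{proof}

On each $\cF_t$, therefore, the class $\Pext$ is of class (S) in the sense of \cite{LMS}. The supports need not be disjoint. The next definition says how much overlap can be tolerated.

\subsection{Sparse classes}

\begin{defn}\label{def-sparse}
A class $\cP\subset\PW$ is {\it sparse} if, for every $t>0$, there are a subclass $\cP_t\subset\cP$ and sets $S^R\in\cF_t$, $R\in\cP_t$, such that:
\begin{itemize}
\item[(S1)] $P(\cdot\cap S^R)\ll R$ on $\cF_t$, for all $P\in\cP$ and $R\in\cP_t$;
\item[(S2)] every $P\in\cP$ gives full mass to a union of countably many sets $S^R$;
\item[(S3)] every set $S^R$ meets $S^{R'}$ for at most $\add$ measures $R'\in\cP_t$.
\end{itemize}
\end{defn}

\begin{eg}\label{eg-small}
Every $\cP\subset\Pext$ of cardinality at most $\add$ is sparse. Take $\cP_t:=\cP$ and the sets of Theorem \ref{thm-supp}.
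\end{eg}

\begin{eg}\label{eg-sep}
Let $\cA\subset\cA_W$ be a separable class generated by $\cA_0$, as in \cite[Definition 4.8]{STZ}, and let $\cP:=\{P^a:a\in\cA\}$. Write $\theta^{a,b}$ for the first time at which $\int_0^\cdot a\,ds$ and $\int_0^\cdot b\,ds$ differ. We use three properties from \cite[Definition 4.7, Lemmas 4.12 and 5.2]{STZ}.
\begin{itemize}
\item For $a,b\in\cA_0$, the time $\theta^{a,b}$ is constant.
\item For $b\in\cA$ and $t>0$, countably many sets $\{\theta^{a,b}>t\}$ with $a\in\cA_0$ cover $\O$.
\item For $a,b\in\cA$, $\theta^{a,b}$ is an $\dbF$-stopping time, and $P^a=P^b$ on $\cF_{\theta^{a,b}}$.
\end{itemize}
Fix $t$ and, for $a\in\cA$, put
\[
S^a:=\Big\{\la B\ra_s=\int_0^sa_r\,dr\mbox{ for all rational }s\le t\Big\}.
\]
The relation $\theta^{a,b}\ge t$ is an equivalence on $\cA_0$. Let $\cP_t$ consist of the measures $P^a$, where $a$ runs through a set of representatives. The corresponding sets $S^a$ are disjoint, which gives (S3). Under $P^b$ we have $S^a=\{\theta^{a,b}\ge t\}$ almost surely. So the second property gives (S2) and the third gives (S1). Thus $\cP$ is sparse.

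The consistency condition (5.2) of \cite{STZ} requires that $X^a=X^b$, $dt\otimes P^a$-a.e.\ on $[0,\theta^{a,b})$, for all $a\in\cA_0$ and $b\in\cA$, the processes being $\hat\dbF^\cP$-progressively measurable. Take versions as in Lemma \ref{lem-filt} (i). The measure $P^a\wedge_tP^b$ is bounded by $P^a$ and carried by $S^a\cap S^b\subset\{\theta^{a,b}\ge t\}$. Hence that condition implies (\ref{cons}) for all $P\in\cP$ and $Q\in\cP_t$. Repetitions among the measures $P^a$ play no role in the proofs below.
\end{eg}

\section{Quasi-sure aggregation beyond separability}\label{sec-main}

We can now state the main result.

\begin{thm}[Aggregation]\label{thm-main}
Let $\cP\subset\PW$ be sparse. For a family $\{X^P,P\in\cP\}$ the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] the family has an aggregator;
\item[{\rm (ii)}] the family is consistent;
\item[{\rm (iii)}] condition {\rm (\ref{cons})} holds for all $t>0$, $P\in\cP$ and $Q\in\cP_t$.
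\end{itemize}
The aggregator is unique $dt\otimes P$-a.e.\ for each $P\in\cP$. If every $X^P$ is c\`adl\`ag $P$-a.s., it can be chosen $P$-indistinguishable from $X^P$ for each $P\in\cP$.

In particular, these conclusions hold for every separable class, and for every $\cP\subset\Pext$ of cardinality at most $\add$. If $\add=\cont$, they hold for every $\cP\subset\Pext$, including $\PS$, $\cP_W$ and $\Pext$ itself.
\end{thm}

We first aggregate random variables at a fixed time. The selection by a well-ordering used here goes back to Sierpi\'nski.

\begin{lem}\label{lem-static}
Let $\cP$ be sparse and $t>0$. Let $\xi^P$, $P\in\cP$, be $\cF_t$-measurable random variables such that $\xi^P=\xi^R$, $(P\wedge_tR)$-a.e., for all $P\in\cP$ and $R\in\cP_t$. Then there is $\xi:\O\to\dbR$ with $\{\xi\ne\xi^P\}\in\cN^P(\cF_t)$ for every $P\in\cP$.
\end{lem}

\begin{proof}
Write $\kappa:=\add$. Join two elements of $\cP_t$ by an edge when their sets $S^R$ intersect. By (S3), each connected component of this graph has cardinality at most $\kappa$. Well-order each component so that every element has fewer than $\kappa$ predecessors. For a given $\o$, all $R$ with $\o\in S^R$ lie in one component. If there are any, let $R(\o)$ be the first of them and set $\xi(\o):=\xi^{R(\o)}(\o)$. Otherwise set $\xi(\o):=0$.

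Fix $P\in\cP$. For $R\in\cP_t$, the measure $P(\cdot\cap S^R)$ on $\cF_t$ is absolutely continuous with respect to both $P$ and $R$, by (S1). It is therefore absolutely continuous with respect to $P\wedge_tR$. Consequently
\[
N^R:=S^R\cap\{\xi^R\ne\xi^P\}\in\cF_t\qquad\mbox{satisfies}\qquad P(N^R)=0 .
\]
By (S2), there are $R_1,R_2,\ldots\in\cP_t$ such that $S:=\bigcup_nS^{R_n}$ has $P(S)=1$. Let $\cR$ consist of the $R_n$ and all their predecessors. Since $\kappa$ is regular and uncountable, $\cR$ has fewer than $\kappa$ elements. Hence $N:=\bigcup_{R\in\cR}N^R$ belongs to $\cN^P(\cF_t)$. If $\o\in S\setminus N$, then $R(\o)\in\cR$ and $\o\in S^{R(\o)}\setminus N^{R(\o)}$. So $\xi(\o)=\xi^P(\o)$.
\end{proof}

The passage to processes works for any class. For a family $\{X^P\}$ and $t>0$, we define the $\cF_t$-measurable random variables
\begin{equation}\label{eta}
\eta^P_t:=\int_0^t\arctan X^P_s\,ds .
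\end{equation}

\begin{lem}\label{lem-dyn}
Let $\cP\subset\PW$. Suppose that for every dyadic $t>0$ there is $\eta_t:\O\to\dbR$ with $\{\eta_t\ne\eta^P_t\}\in\cN^P(\cF_t)$ for all $P\in\cP$. Then the family has an aggregator. It is $P$-indistinguishable from $X^P$ whenever $X^P$ is c\`adl\`ag $P$-a.s.
\end{lem}

\begin{proof}
Each $\eta_t$ is $\hat\cF^\cP_t$-measurable. For $k2^{-n}\le s<(k+1)2^{-n}$, set
\[
X^n_s:=2^n\big(\eta_{(k+2)2^{-n}}-\eta_{(k+1)2^{-n}}\big).
\]
Let $X:=\tan(\limsup_nX^n)$ where this upper limit lies in $(-\pi/2,\pi/2)$, and $X:=0$ elsewhere. For all $t$ and $\e>0$, the restriction of $X$ to $[0,t]\times\O$ is $\cB([0,t])\otimes\hat\cF^\cP_{t+\e}$-measurable. As $\hat\dbF^\cP$ is right continuous, $X$ is progressively measurable.

Fix $P\in\cP$. Outside one $P$-null set, $X^n_s$ is for all $n$ and $s$ the mean of $\arctan X^P$ over an interval of length $2^{-n}$ contained in $[s,s+2^{1-n}]$. These means converge to $\arctan X^P_s$ at every Lebesgue point and at every point of right continuity.
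\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Lemma \ref{lem-nec} shows that (i) implies (ii), and (ii) clearly implies (iii). Under (iii), Fubini's theorem shows that the variables (\ref{eta}) satisfy the hypothesis of Lemma \ref{lem-static}. Lemma \ref{lem-dyn} then gives (i) and the statement on c\`adl\`ag families. Uniqueness is part of the definition of an aggregator. The special cases follow from Examples \ref{eg-small} and \ref{eg-sep} and Proposition \ref{prop-ext}, because there are only $\cont$ probability measures on $\cF_\infty$.
\end{proof}

\begin{rem}
Example 3.3 of \cite{STZ} presents a family indexed by measures $P_a$, $a\in[1,2]$, and asserts that it has no aggregator. There, for each $t>0$, the measure $P_a$ is carried by the set where $\la B^1\ra_t=at$ or $\la B^2\ra_t=at$, and this set is null for $P_b$ when $b\ne a$. If $\add=\cont$, that class is therefore sparse, and Theorem \ref{thm-main} does provide an aggregator. The argument in \cite{STZ} applies Fubini's theorem to sets that need not be measurable; it is valid for universally measurable aggregators. Example \ref{eg-mrp} is a substitute which holds in ZFC.
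\end{rem}

\section{Quasi-sure stochastic integration}\label{sec-int}

In this section $\dbG=\{\cG_t\}$ is an arbitrary filtration on an arbitrary set, and $\dbG^u:=\{\cG^u_t\}$. Martingale properties under a measure $P$ on $\cG_\infty$ refer to the usual augmentation of $\dbG$. We use two standard facts. Analytic sets are universally measurable \cite[21.10]{Kechris}. Also, if $\zeta$ is a $\cG^u$-measurable map into a Polish space and $\Psi$ is universally measurable on that space, then $\Psi(\zeta)$ is $\cG^u$-measurable.

\begin{thm}[Stochastic integral]\label{thm-int}
Let $Z$ be an adapted $\dbR^d$-valued process with continuous paths, let $A$ be an adapted process with continuous nondecreasing paths, and let $H$ be $\dbR^d$-valued and progressively measurable. There is a $\dbG^u$-progressively measurable process $I$ such that
\[
I_t=\int_0^tH_s\,dZ_s\quad\mbox{for all }t\ge0,\qquad P\mbox{-a.s.},
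\]
for every probability measure $P$ under which $Z$ is a semimartingale whose canonical decomposition $Z=Z_0+M+D$ satisfies, almost surely and for all $t$,
\[
dD\ll dA+d\,{\rm tr}\la M\ra\qquad\mbox{and}\qquad
\int_0^tH^{\rm T}d\la M\ra H+\int_0^t|H^{\rm T}dD|<\infty .
\]
\end{thm}

For local martingale measures $D=0$, and one may take $A=0$. Theorem \ref{thm-int} is the case of continuous integrators in \cite[Theorem 2.2]{Nutz}, without the set-theoretic hypothesis made there.

As in \cite{Nutz}, we approximate $H$ by time averages. These converge along each path, but at a rate that depends on the whole path. To apply the Borel--Cantelli lemma on an interval, one needs a subsequence that is chosen before the interval begins and is fast enough infinitely often. The next lemma supplies one.

Let $\cI$ be the countable set of pairs $p=(s,t)$ of rationals with $0\le s<t$. We write $(s',t')\prec(s,t)$ if $t'\le s$. Consider arbitrary data $f=(f_t)_{t\in\dbQ_+}$ with $f_t\in\dbN^\dbN$.

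\begin{lem}[Prediction of rates]\label{lem-pred}
There are maps $f\mapsto g_p\in\dbN^\dbN$, $p\in\cI$, such that $g_{(s,t)}$ is a universally measurable function of $(f_r)_{r\le t}$ and the following holds. Call $p=(s,t)$ {\rm good} if, for some $p'\prec p$,
\begin{equation}\label{good}
g_{p'}(j)>f_t(j)\qquad\mbox{for infinitely many }j .
\end{equation}
Then for every $f$ and every real $u\ge0$ there is $u'>u$ such that all $(s,t)\in\cI$ with $u<s<t<u'$ are good.
\end{lem}

The proof is given in the Appendix. The lemma yields the following substitute for the medial limit.

\begin{prop}\label{prop-lim}
For $n\in\dbN$ and $q\in\dbQ_+$, let $Y^n_q$ and $V^n_q$ be $\cG^u_q$-measurable, with values in $\dbR$ and $[0,\infty]$ respectively. There are $\cG^u_q$-measurable random variables $Y_q$ with the following property. Let $P$ be a probability measure, let $Y^P$ be a continuous process with $Y^P_0=0$, and let $M^n$ be continuous $P$-local martingales. Suppose that, $P$-a.s.\ for every $q\in\dbQ_+$,
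\[
\la M^n\ra_q\le V^n_q,\qquad V^n_q\to0,\qquad
\rho^n_q:=Y^n_q-Y^P_q-M^n_q\to0 .
\]
Then $Y_q=Y^P_q$, $P$-a.s., for every $q\in\dbQ_+$.
\end{prop}

\begin{proof}
{\bf Step 1.} We define increments without reference to a measure. Let $f_t(j)$ be the least $n\ge j$ such that $V^m_t\le8^{-j}$ for all $m\ge n$, and let $f_t(j):=0$ if there is none. Apply Lemma \ref{lem-pred} to these random data. Then $g_{(s,t)}$ and the event that $(s,t)$ is good are $\cG^u_t$-measurable.

If $p=(s,t)$ is good, let $p'\prec p$ be the first pair, in a fixed enumeration of $\cI$, that satisfies (\ref{good}). Let $J$ be the infinite set of those $j$ for which $g_{p'}(j)>f_t(j)$, and put
\[
\Delta_p:=\limsup_{j\in J,\ j\to\infty}\Big(Y^{g_{p'}(j)}_t-Y^{g_{p'}(j)}_s\Big).
\]
Put $\Delta_p:=0$ if this is infinite or if $p$ is not good. Then $\Delta_p$ is $\cG^u_t$-measurable.

\smallskip\noindent
{\bf Step 2.} Let $P$ be as in the statement. We claim that, $P$-a.s.,
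\begin{equation}\label{incr}
\Delta_{(s,t)}=Y^P_t-Y^P_s\qquad\mbox{for every good pair }(s,t).
\end{equation}
Fix $p'\prec p=(s,t)$ and write $\nu_j:=g_{p'}(j)$. Since $\nu_j$ is $\cG^u_s$-measurable,
\[
N^j:=\sum_n\1_{\{\nu_j=n\}}\big(M^n_{\cdot\vee s}-M^n_s\big)
\]
is a continuous local martingale, and $\la N^j\ra_t\le V^{\nu_j}_t$. Stopping $N^j$ when its bracket exceeds $8^{-j}$, we obtain from Chebyshev's inequality
\[
P\big(|N^j_t|>2^{-j},\ V^{\nu_j}_t\le8^{-j}\big)\le8^{-j}4^{j}=2^{-j}.
\]
Almost surely, only finitely many of these events occur. Since $V^n_t\to0$, the inequality $\nu_j>f_t(j)$ implies both $\nu_j>j$ and $V^{\nu_j}_t\le8^{-j}$. Hence, for all large $j$ with $\nu_j>f_t(j)$,
\[
\big|(Y^{\nu_j}_t-Y^{\nu_j}_s)-(Y^P_t-Y^P_s)\big|\le2^{-j}+|\rho^{\nu_j}_t|+|\rho^{\nu_j}_s| ,
\]
and the right side tends to $0$ along such $j$. There are only countably many choices of $p'$ and $p$, so (\ref{incr}) follows.

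\smallskip\noindent
{\bf Step 3.} It remains to recover the path from these increments. Set $Y_0:=0$ and fix a rational $q>0$. Let $\zeta$ record, for each $p=(s,t)$ with $t\le q$, the value of $\Delta_p$ and whether $p$ is good. This is a $\cG^u_q$-measurable map into a Polish space. Say that $y\in C([0,q])$ {\it fits} $\zeta$ if $y_0=0$ and $y_t-y_s=\Delta_{(s,t)}$ for all good pairs recorded in $\zeta$. This is a Borel relation between $\zeta$ and $y$. By the Jankov--von Neumann theorem \cite[18.1]{Kechris}, there is a universally measurable $\Psi$ such that $\Psi(\zeta)$ fits $\zeta$ whenever some path does. We define $Y_q:=\Psi(\zeta)_q$.

By (\ref{incr}), the path $Y^P$ fits $\zeta$, $P$-a.s. It therefore suffices to show that at most one path fits $\zeta$. Let $z$ be the difference of two such paths, and let $u\in[0,q)$. By Lemma \ref{lem-pred} there is $u'\in(u,q]$ such that $z$ is constant on the rationals of $(u,u')$, and hence on $[u,u']$. Since $z$ is continuous and $z_0=0$, the largest $u$ for which $z$ vanishes on $[0,u]$ must be $q$.
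\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-int}]
By \cite{Bichteler,Karandikar}, the sums of squared increments of $Z$ along its successive moves of size $2^{-n}$ converge locally uniformly to $\la Z\ra$, almost surely under every semimartingale measure. For $q\in\dbQ_+$, consider the event that these sums converge uniformly on $[0,q]$ to a function $C$ with nonnegative definite increments. It belongs to $\cG_q$ and has full mass under every $P$ in the statement. We work on this event, and set the variables $Y^n_q$ and $V^n_q$ below equal to $0$ outside it. The clock
\[
\Lambda_t:=t+A_t-A_0+{\rm tr}\,C_t
\]
is continuous and strictly increasing.

Suppose first that $H$ is bounded. Let $\tau^n_k$ be the time at which $\Lambda$ reaches $k2^{-n}$. Define $H^n:=0$ on $[0,\tau^n_1]$ and
\[
H^n:=2^n\int_{\tau^n_{k-1}}^{\tau^n_k}H\,d\Lambda\qquad\mbox{on }(\tau^n_k,\tau^n_{k+1}],\quad k\ge1 .
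\]
The finite sum $Y^n_q:=\int_0^qH^n\,dZ$ and the variable $V^n_q:=\int_0^q|H^n-H|^2d\Lambda$ are $\cG_q$-measurable. In the time scale $\Lambda$, the function $H^n$ is the dyadic average of $H$, translated by $2^{-n}$. Hence $V^n_q\to0$ along each path.

Under $P$, let $Y^P:=\int H\,dZ$ and $M^n:=\int(H^n-H)\,dM$. Then $\la M^n\ra_q\le V^n_q$. Moreover $\rho^n_q=\int_0^q(H^n-H)\,dD\to0$ almost surely, because $H^n-H$ is bounded and tends to $0$ in $d\Lambda$-measure, while $dD\ll d\Lambda$. Proposition \ref{prop-lim} gives $\cG^u_q$-measurable variables that equal $Y^P_q$ under every $P$.

For general $H$, let $Y^n_q$ be the variables just obtained for $H\1_{\{|H|\le n\}}$, and let
\[
V^n_q:=\int_0^q\1_{\{|H|>n\}}H^{\rm T}dC\,H .
\]
Under $P$, take $Y^P:=\int H\,dZ$ and $M^n:=-\int\1_{\{|H|>n\}}H\,dM$. Then $\la M^n\ra_q=V^n_q$, and both $V^n_q$ and $\rho^n_q=-\int_0^q\1_{\{|H|>n\}}H\,dD$ tend to $0$ by dominated convergence. A second application of Proposition \ref{prop-lim} gives variables $Y_q$. Finally, put
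\[
I_t:=\limsup_nY_{2^{-n}\lfloor2^nt\rfloor},
\]
with the value $0$ where this is infinite. This process is $\dbG^u$-progressively measurable, and it is $P$-indistinguishable from the continuous process $Y^P$.
\end{proof}

We return to the canonical space. The next result extends Corollary 5.5, Theorems 6.4 and 6.5 and Proposition 6.6 of \cite{STZ} beyond separable classes, with no additional axiom.

\begin{cor}\label{cor-calc}
Let $\cP\subset\PW$ be arbitrary.

\noindent{\rm (i)} Let $H$ be $\hat\dbF^\cP$-progressively measurable, with $\int_0^tH^{\rm T}\hat aH\,ds<\infty$, $P$-a.s., for all $t$ and all $P\in\cP$. Then the integrals $\int H\,dB$ have an aggregator.

\noindent{\rm (ii)} There is an $\dbF^u$-progressively measurable process $W$ which, under every $P\in\PW$, is the Brownian motion $\int\hat a^{-1/2}dB$.

\noindent{\rm (iii)} Suppose that $\cP\subset\PM$. Let $X$ be $\hat\dbF^\cP$-adapted with c\`adl\`ag paths, and a local supermartingale under every $P\in\cP$. Then there are $\hat\dbF^\cP$-progressively measurable $H$ and $K$ such that
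\[
X=X_0+\int H\,dB-K
\]
is the Doob--Meyer decomposition of $X$ under every $P\in\cP$.
\end{cor}

\begin{proof}
For (i), apply Theorem \ref{thm-int} with $\dbG=\hat\dbF^\cP$ and use Lemma \ref{lem-filt} (ii). For (ii), apply it with $\dbG=\dbF$ to the rows of $\hat a^{-1/2}$, set to $0$ where $\hat a$ is not positive definite.

For (iii) we identify the integrand by a standard argument, as in \cite{NS}. Under $P$ we have $X=X_0+\int H^PdB-K^P$, so that $[X,B]=\int\hat aH^Pdt$. The covariation $[X,B]$ has a version common to all $P$ by \cite{Karandikar}. Hence
\[
H_t:=\hat a_t^{-1}\limsup_nn\big([X,B]_t-[X,B]_{(t-1/n)^+}\big),
\]
taken componentwise and set to $0$ where undefined, aggregates the $H^P$. Define $K:=X_0+\int H\,dB-X$ by means of (i).
\end{proof}

\section{The strong formulation and the role of the axioms}\label{sec-strong}

We finally examine the hypothesis $\add=\cont$ in Theorem \ref{thm-main}. Consider the following statement of real analysis.
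\begin{itemize}
\item[(N)] Let $L$ be a set of Borel maps from $[0,1)$ to itself. Let $h_f$, $f\in L$, be real Borel functions such that $h_f=h_g$ a.e.\ on $\{f=g\}$ for all $f,g\in L$. Then there is a function $F:[0,1)^2\to\dbR$ such that
\begin{equation}\label{nem}
h_f(x)=F(x,f(x))\quad\mbox{for a.e.\ }x,\qquad\mbox{for every }f\in L .
\end{equation}
\end{itemize}
No measurability of $F$ is required. In other words, every local operator $f\mapsto h_f$ is a superposition, or Nemytskii, operator. Such representations, and constructions of them under CH, are a classical topic, see \cite[Chapter 1]{AZ}.

\begin{thm}\label{thm-equiv}
Statement {\rm (N)} holds if and only if every consistent family indexed by a subclass of $\PS$ has an aggregator.
\end{thm}

We use volatilities with a single switch. Let $U:=\Phi(B^1_1)$, where $\Phi$ is the standard normal distribution function. For a Borel map $f:[0,1)\to[0,1)$, let $P_f$ be the measure associated with the coefficient
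\[
a^f:=I_d\,\1_{[0,1)}+\big(1+f(U)\big)I_d\,\1_{[1,\infty)} ,
\]
where $I_d$ is the identity matrix. Then $P_f\in\PS\cap\cP_W$, by \cite[Example 4.5]{STZ}, and $U$ is uniformly distributed under $P_f$. Let
\[
\Gamma:=\limsup_nn\big(\la B^1\ra_{1+1/n}-\la B^1\ra_1\big)-1,
\]
set to $0$ where it is not finite. It is $\cF_{1+}$-measurable, and $\Gamma=f(U)$, $P_f$-a.s. Let $\cP^*$ be the class of those $P_f$ for which $f$ is a constant or a rotation $x\mapsto x+v\pmod 1$.

\begin{thm}[Independence]\label{thm-indep}
There is a consistent family $\{X^P,P\in\PW\}$ of $\{0,1\}$-valued processes with the following property. If $\non<\cov$, its restriction to any class containing $\cP^*$ has no aggregator.

Consequently, if ZFC is consistent, then for each of the classes $\PS$, $\cP_W$ and $\Pext$ it neither proves nor refutes that every consistent family has an aggregator.
\end{thm}

Both proofs rely on the next lemma.

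\begin{lem}\label{lem-F}
Let $L$ be a set of Borel maps from $[0,1)$ to itself, let $h_f$, $f\in L$, be real Borel functions, and let $\cP$ contain $P_f$ for all $f\in L$. Suppose that an $\hat\dbF^\cP$-progressively measurable $X$ satisfies $X=h_f(U)$, $dt\otimes P_f$-a.e.\ on $(1,2)\times\O$, for every $f\in L$. Then {\rm (\ref{nem})} holds for some $F$.
\end{lem}

\begin{proof}
For $x\in(0,1)$ and $y\in[0,1)$, define $P_{x,y}$ as follows. On $[0,1]$, the process $B$ is a Brownian motion conditioned on $U=x$. After time $1$, its increments are those of an independent Brownian motion with covariance $(1+y)I_d$. Then $P_f=\int_0^1P_{x,f(x)}\,dx$.

Put $\xi:=\int_1^2\arctan X_s\,ds$. Let $F(x,y)$ be the real number $c$ for which $\xi=\arctan c$ outside a $P_{x,y}$-null set, if there is one, and let $F(x,y):=0$ otherwise. For $f\in L$ we have $\xi=\arctan h_f(U)$ outside some $N\in\cF_\infty$ with $P_f(N)=0$. For almost every $x$ we have $P_{x,f(x)}(N)=0$, and then $F(x,f(x))=h_f(x)$.
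\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-equiv}]
Suppose that consistent families can be aggregated, and let $L$ and $h_f$ be as in (N). Set $X^{P_f}_s:=h_f(U)\1_{\{s>1\}}$. For $t>1$, the measure $P_f\wedge_tP_g$ is carried by $\{f(U)=\Gamma=g(U)\}$, and its image under $U$ is bounded by $\lambda$. So the family is well defined up to null sets, and it is consistent. Lemma \ref{lem-F}, applied to an aggregator, gives (N).

Conversely, assume (N) and let $\{X^P,P\in\cP\}$ be consistent, with $\cP\subset\PS$. Fix $t>0$. We construct $\eta_t$ as required in Lemma \ref{lem-dyn}.

Let $W$ be the process of Corollary \ref{cor-calc} (ii). The law of $(W_r)_{r\in\dbQ\cap[0,t]}$ has no atoms and is the same under all $P\in\PW$. By the isomorphism theorem, a Borel bijection transforms this sequence into a variable $V\in[0,1)$ which is $\cF^u_t$-measurable and uniformly distributed under each $P$. Let $\beta\in[0,1)$ be the image of $B|_{[0,t]}$ under a Borel bijection, so that $\cF_t=\sigma(\beta)$. Write $\eta^P_t=\phi_P(\beta)$ with $\phi_P$ Borel. For $P\in\PS$, the processes $B$ and $W$ generate the same augmented filtration \cite[Lemma 8.1]{STZ}. Hence $\beta=f_P(V)$, $P$-a.s., for a Borel map $f_P$. Put $h_P:=\phi_P\circ f_P$.

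Let $P,Q\in\cP$ and $E:=\{f_P=f_Q\}$. Let $\nu$ be the measure on $\cF_t$ under which $\beta$ is distributed as the image of $\lambda|_E$ under $f_P$. Then $\nu\le P$ and $\nu\le Q$, so $\nu\le P\wedge_tQ$. Consistency gives $\eta^P_t=\eta^Q_t$, $\nu$-a.e. This means that $h_P=h_Q$ a.e.\ on $E$.

By (N), there is $F$ such that, for each $P\in\cP$, we have $F(x,f_P(x))=h_P(x)$ on a Borel set $C_P$ of full Lebesgue measure. Define $\eta_t:=F(V,\beta)$. Then $\eta_t=\eta^P_t$ on the event $\{V\in C_P,\ \beta=f_P(V)\}$, which belongs to $\cF^u_t$ and has $P$-probability one. Thus $\{\eta_t\ne\eta^P_t\}\in\cN^P(\cF_t)$.
\end{proof}

The last step of the next proof is the standard argument for Fubini-type statements without measurability, in the spirit of Friedman \cite{Friedman} and Freiling \cite{Freiling}.

\begin{proof}[Proof of Theorem \ref{thm-indep}]
For $P\in\PW$, let ${\rm At}(P)$ be the countable set of atoms of the $P$-law of $\Gamma$, and define
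\[
X^P_s:=\1_{\{s>1\}}\1_{\{\Gamma\notin{\rm At}(P)\}} .
\]
If $y$ belongs to exactly one of ${\rm At}(P)$ and ${\rm At}(Q)$, then $\{\Gamma=y\}$ is null for $P$ or for $Q$, and hence for $P\wedge_tQ$ when $t>1$. So the family is consistent.

After time $1$, the process $X^{P_f}$ is $P_f$-a.s.\ equal to $0$ if $f$ is constant, and to $1$ if $f$ is a rotation. Suppose that an aggregator exists on a class containing $\cP^*$. With addition modulo $1$, Lemma \ref{lem-F} gives a function $F$ such that
\begin{align}
\mbox{for every }y,\qquad&F(y-v,y)=0\quad\mbox{for a.e.\ }v,\label{F0}\\
\mbox{for every }v,\qquad&F(y-v,y)=1\quad\mbox{for a.e.\ }y.\label{F1}
\end{align}
Take a set $E\subset[0,1)$ of cardinality $\non$ that is not null. By (\ref{F0}), the sets $\{v:F(y-v,y)\ne0\}$, $y\in E$, are null. If $\non<\cov$, some $v$ lies in none of them. For this $v$ we have $F(y-v,y)=0$ for all $y\in E$, contrary to (\ref{F1}).

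The inequality $\non<\cov$ holds in the random real model, while Theorem \ref{thm-main} gives aggregation under CH. Both are consistent relative to ZFC.
\end{proof}

\begin{rem}
In the random real model, $\add=\aleph_1$ and $\cP^*$ has cardinality $\aleph_2$. So ZFC proves aggregation for any $\aleph_1$ measures of $\Pext$, but not for any $\aleph_2$. Note also that any two distinct coefficients defining $\cP^*$ part at time $1$, outside a $\cP^*$-polar set. This explains why the disagreement times of the generators in \cite{STZ} are required to be constant everywhere.
\end{rem}

\section{Appendix}

We prove Lemma \ref{lem-pred}. The idea that an ordinal rank confines the errors of a predictor to a well-ordered set of times is that of Hardin and Taylor \cite{HT}, whose predictor comes from the axiom of choice and need not be measurable. The ranks used here come from recursion theory: a dominating function decides well-foundedness through K\"onig's lemma, and this raises the supremum of the available ranks, as in Spector's criterion \cite{Sacks}. The same mechanism underlies an argument, attributed to Hjorth, against ill-founded iterations of dominating reals; see \cite{Zapletal}. The proof below uses none of these results.

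\begin{proof}[Proof of Lemma \ref{lem-pred}]
Enumerate $\cI=\{p_0,p_1,\dots\}$ and fix a bijection $\pi:\dbN^2\to\dbN$ with $\pi(x,m)\ge x+m$. The {\it weight} of a finite sequence $\sigma=(\sigma_0,\dots,\sigma_{l-1})$ in $\dbN$ is $w(\sigma):=\sum_{i<l}(1+\sigma_i)$. For $t\in\dbQ_+$ and $k,n\in\dbN$, consider the finite box
\[
K(t,k,n):=\{\sigma\in\dbN^n:\ \sigma_i\le f_t(i)+k\mbox{ for all }i<n\},
\]
and let $w(t,k,n)$ be the largest weight of its elements.

\smallskip\noindent
{\bf Step 1.} We define sets $T_p$ of finite sequences, simultaneously for all $p\in\cI$. Say that $m\in\dbN$ {\it certifies} $(p',t,k)$ if there is $n$ with
\[
w(t,k,n)\le m\qquad\mbox{and}\qquad T_{p'}\cap K(t,k,n)=\emptyset .
\]
For $p=(s,t)$, the set $T_p$ consists of the empty sequence and of all sequences
\begin{equation}\label{node}
\tau=\big(i,\pi(\sigma_0,m_0),\dots,\pi(\sigma_{l-1},m_{l-1})\big),\qquad l\ge0,
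\end{equation}
such that $p_i\prec p$, the sequence $\sigma=(\sigma_0,\dots,\sigma_{l-1})$ belongs to $T_{p_i}$, and $m_k$ certifies $(p_i,t,k)$ for every $k<l$.

We have $w(\sigma)<w(\tau)$ and $m_k<w(\tau)$. So the condition on $\tau$ refers only to sequences of smaller weight, and the definition is a legitimate recursion on the weight. Induction on the weight also shows two facts. Each $T_p$ is a tree, that is, it is closed under initial segments. And the condition $\tau\in T_{(s,t)}$ is a Borel condition on $(f_r)_{r\le t}$.

If $T_p$ has an infinite branch, let $g_p$ be the lexicographically least one. Otherwise let $g_p:=0$. For each $\tau$, the existence of an infinite branch of $T_p$ through $\tau$ is an analytic condition on $(f_r)_{r\le t}$. The value $g_p(j)$ is determined by countable Boolean combinations of such conditions. Hence $g_p$ is universally measurable.

\smallskip\noindent
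{\bf Step 2.} We show that if $p=(s,t)$ is not good, then $T_p$ has no infinite branch. Suppose that $(i,\pi(\sigma_0,m_0),\pi(\sigma_1,m_1),\dots)$ is one. Then $p_i\prec p$, and $(\sigma_0,\sigma_1,\dots)$ is an infinite branch of $T_{p_i}$. So $g_{p_i}$ is also an infinite branch of $T_{p_i}$. Since $p$ is not good, there is $k$ with $g_{p_i}(j)\le f_t(j)+k$ for all $j$. Then $T_{p_i}$ meets $K(t,k,n)$ for every $n$, and no integer certifies $(p_i,t,k)$. But $m_k$ does, a contradiction.

\smallskip\noindent
{\bf Step 3.} On a tree without infinite branches, define ordinals recursively by letting ${\rm rk}(\tau)$ be the supremum of ${\rm rk}(\tau')+1$ over the nodes $\tau'$ that properly extend $\tau$. The rank of the tree is the rank of the empty sequence. We show that if $p_i\prec p=(s,t)$ and neither $T_{p_i}$ nor $T_p$ has an infinite branch, then $T_{p_i}$ has strictly smaller rank than $T_p$.

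For each $k$, the tree $T_{p_i}\cap\bigcup_nK(t,k,n)$ is finitely branching and has no infinite branch. By K\"onig's lemma it is finite. Hence some $m_k$ certifies $(p_i,t,k)$. With these fixed $m_k$, formula (\ref{node}) defines a map $\sigma\mapsto\tau$ from $T_{p_i}$ into $T_p$. It preserves proper extension and sends the empty sequence to $(i)$. So the rank of $T_{p_i}$ is at most the rank of the node $(i)$ in $T_p$, which is less than the rank of $T_p$.

\smallskip\noindent
{\bf Step 4.} Suppose that the conclusion of the lemma fails at some $u$. Then every interval $(u,u')$ contains a pair that is not good. We can therefore choose pairs $p^0,p^1,\dots$, none of them good, with $p^{n+1}\prec p^n$ for all $n$. By Steps 2 and 3, the ranks of the trees $T_{p^n}$ form an infinite strictly decreasing sequence of ordinals. This is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} Appell, J. and Zabrejko, P. P. (1990). {\it Nonlinear Superposition Operators}. Cambridge University Press.

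\bibitem{BJ} Bartoszy\'nski, T. and Judah, H. (1995). {\it Set Theory: On the Structure of the Real Line}. A K Peters.

\bibitem{Bichteler} Bichteler, K. (1981). Stochastic integration and $L^p$-theory of semimartingales. {\it Ann. Probab.} 9, 49--89.

\bibitem{Cohen} Cohen, S. N. (2012). Quasi-sure analysis, aggregation and dual representations of sublinear expectations in general spaces. {\it Electron. J. Probab.} 17. arXiv:1110.2592.

\bibitem{DM} Denis, L. and Martini, C. (2006). A theoretical framework for the pricing of contingent claims in the presence of model uncertainty. {\it Ann. Appl. Probab.} 16, 827--852.

\bibitem{Freiling} Freiling, C. (1986). Axioms of symmetry: throwing darts at the real number line. {\it J. Symbolic Logic} 51, 190--200.

\bibitem{Friedman} Friedman, H. (1980). A consistent Fubini--Tonelli theorem for nonmeasurable functions. {\it Illinois J. Math.} 24, 390--395.

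\bibitem{HT} Hardin, C. S. and Taylor, A. D. (2008). A peculiar connection between the axiom of choice and predicting the future. {\it Amer. Math. Monthly} 115, 91--96.

\bibitem{Jacod} Jacod, J. (1979). {\it Calcul stochastique et probl\`emes de martingales}. Lecture Notes in Math. 714, Springer.

\bibitem{JY} Jacod, J. and Yor, M. (1977). \'Etude des solutions extr\'emales et repr\'esentation int\'egrale des solutions pour certains probl\`emes de martingales. {\it Z. Wahrsch. Verw. Gebiete} 38, 83--125.

\bibitem{Karandikar} Karandikar, R. L. (1995). On pathwise stochastic integration. {\it Stochastic Process. Appl.} 57, 11--18.

\bibitem{KS} Karatzas, I. and Shreve, S. E. (1991). {\it Brownian Motion and Stochastic Calculus}, 2nd edition. Springer.

\bibitem{Kechris} Kechris, A. S. (1995). {\it Classical Descriptive Set Theory}. Springer.

\bibitem{KK} Klein, I. and K\"ostenberger, G. (2026). Can the $L^1$-$L^\infty$ duality be restored for non-dominated families of probability measures? arXiv:2605.04912.

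\bibitem{Larson} Larson, P. B. (2009). The filter dichotomy and medial limits. {\it J. Math. Log.} 9, 159--165.

\bibitem{LMS} Liebrich, F.-B., Maggis, M. and Svindland, G. (2022). Model uncertainty: a reverse approach. {\it SIAM J. Financial Math.} 13. arXiv:2004.06636.

\bibitem{Nutz} Nutz, M. (2012). Pathwise construction of stochastic integrals. {\it Electron. Commun. Probab.} 17, no. 24, 1--7.

\bibitem{NS} Nutz, M. and Soner, H. M. (2012). Superhedging and dynamic risk measures under volatility uncertainty. {\it SIAM J. Control Optim.} 50, 2065--2089.

\bibitem{Peng} Peng, S. (2007). $G$-expectation, $G$-Brownian motion and related stochastic calculus of It\^o type. In {\it Stochastic Analysis and Applications}, Abel Symp. 2, 541--567. Springer.

\bibitem{PRS} Possama\"{\i}, D., Rodrigues, M. and Saplaouras, A. (2026). Aggregation of value processes for semi-martingale BSDEs with jumps. arXiv:2609.25126.

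\bibitem{Sacks} Sacks, G. E. (1990). {\it Higher Recursion Theory}. Springer.

\bibitem{STZ} Soner, H. M., Touzi, N. and Zhang, J. (2011). Quasi-sure stochastic analysis through aggregation. {\it Electron. J. Probab.} 16, 1844--1879.

\bibitem{STZ2} Soner, H. M., Touzi, N. and Zhang, J. (2012). Wellposedness of second order backward SDEs. {\it Probab. Theory Related Fields} 153, 149--190.

\bibitem{Vovk} Vovk, V. (2012). Continuous-time trading and the emergence of probability. {\it Finance Stoch.} 16, 561--609.

\bibitem{Zapletal} Zapletal, J. (2008). {\it Forcing Idealized}. Cambridge University Press.

\end{thebibliography}

\end{document}
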